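\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Counting monochromatic products and sums in fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every $n$-coloring of a finite field, a positive proportion of all $k$-tuples, depending only on $n$ and $k$, have all their subset sums and subset products in one color. The case $k=2$ is a conjecture of Kousek. We also answer in the negative a question of Bergelson and Moreira on triple recurrence for the affine group.
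\end{abstract}

\maketitle

\section{Introduction}

Schur's theorem \cite{schur} finds a monochromatic triple $\{x,y,x+y\}$ in every finite coloring of the naturals. Frankl, Graham and R\"odl \cite{fgr} showed that such triples are in fact abundant: if a homogeneous linear system is partition regular, then a positive proportion of its solutions are monochromatic.

Hindman \cite{hindman} conjectured that every finite coloring of $\N$ contains a monochromatic set of the form
$$\mathrm{SP}(x_1,\ldots,x_k)=\Big\{\sum_{i\in I}x_i,\ \prod_{i\in I}x_i:\ \emptyset\ne I\subseteq[k]\Big\}.$$
Green and Sanders \cite{gs} proved a counting theorem for $k=2$ in prime fields: every $n$-coloring of $\F_p$ has at least $c_np^2$ monochromatic quadruples $\{x,y,x+y,xy\}$. Kousek \cite[Conjecture 1.19]{kousek} conjectured that the same bound holds in all finite fields. We prove this, and we do so for every $k$.

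\begin{theorem}\label{main.finite}
For all $n,k\in\N$ there is $c>0$ such that for every finite field $K$ and every $n$-coloring of $K$, the set $\mathrm{SP}(x_1,\ldots,x_k)$ is monochromatic for at least $c|K|^k$ tuples $(x_1,\ldots,x_k)\in K^k$.
\end{theorem}

For $k\geq3$ we know of no earlier result of this kind, even in prime fields. Only $O_k(|K|^{k-1})$ tuples make one of the sums or products vanish or make two of them coincide. So in a large field almost all of the sets counted above consist of $2^{k+1}-k-2$ distinct nonzero elements.

The existence of such patterns is now well understood. The pattern $\{x,x+y,xy\}$ was found in dense subsets of $\F_p$ by Shkredov \cite{shkredov}, in colorings of countable fields by Bergelson and Moreira \cite{bm}, and in colorings of $\N$ by Moreira \cite{moreira}. Over $\Q$, Bowen and Sabok \cite{bs} proved Hindman's conjecture for $k=2$ and Alweiss \cite{alweiss} proved it for all $k$. A recent preprint of OpenAI \cite{openai} proves the conjecture over $\N$. These theorems on Hindman's conjecture give a monochromatic copy of $\mathrm{SP}(x_1,\ldots,x_k)$ in any field of large characteristic. They do not give a count, since the pattern is preserved neither by dilations nor by translations, and they do not apply to fields such as $\F_{2^m}$.

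Our argument works equally well in infinite fields. By a \textbf{mean} on a set we understand a finitely additive probability measure defined on all of its subsets. A mean on a field is \textbf{affine} if it is invariant under the maps $x\mapsto ux+b$ with $u\neq0$. Every field has an affine mean, because the affine group is solvable. In a finite field it is the normalized counting measure.

\begin{theorem}\label{main.mean}
For all $n,k\in\N$ there is $c>0$ with the following property. Let $K$ be any field, let $d$ be an affine mean on $K$ and let $K$ be $n$-colored. Then one can choose $x_1,\ldots,x_k$ in turn, each arbitrarily from a set of mean at least $c$ that depends on the earlier choices, so that $\mathrm{SP}(x_1,\ldots,x_k)$ is monochromatic.
\end{theorem}

In Theorem \ref{general} we extend this to longer patterns and to commutative rings with few non-invertible elements.

Kousek proposed to approach his conjecture through a triple recurrence property of measure preserving actions of the affine group. Write $A_u$ and $M_u$ for the transformations corresponding to $x\mapsto x+u$ and $x\mapsto ux$. Bergelson and Moreira \cite[Section 6.4]{bm} asked whether $\mu(B)>0$ implies $\mu(B\cap A_{-u}B\cap M_{1/u}B)>0$ for some $u\ne0$. Kousek proved this when the translations act ergodically, and conjectured that in general these measures are at least $\mu(B)^4$ on average \cite[Section 1.2]{kousek}. The answer turns out to be negative.

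\begin{theorem}\label{no.density}
\mbox{}
\begin{itemize}
\item[(i)] For every countable field $K$ there are a probability measure preserving action of the affine group of $K$ and a set $B$ with $\mu(B)>0$ such that $B\cap A_{-u}B\cap M_{1/u}B=\emptyset$ for all $u\neq0$.
\item[(ii)] There are an affine mean $d$ on $\Q$ and a set $E\subseteq\Q$ with $d(E)>0$ that contains no set of the form $\{x,x+y,xy\}$.
\end{itemize}
\end{theorem}

Part (ii) contrasts with Shkredov's theorem and with the density results of Richter and Tsinas \cite{rt} in the integers.

The proof of Theorem \ref{main.mean} rests on an idea of Bowen and Sabok \cite{bs}. They shrink a dense set step by step, alternately fixing the colors of its dilates and applying an additive recurrence theorem. The constants in that theorem do not depend on the dilations, so each dilation may be chosen after the previous ones are known. In their argument one variable is drawn from the dense set and the others are its return times. Here every variable has to play both roles. We achieve this by running one such induction for each variable, on dense sets of generators of IP sets, and this is also what produces the count. The outcome is Proposition \ref{absorb}, a density counterpart of the main lemma of Alweiss \cite{alweiss}. To pass from there to the pattern we use Alweiss's combination of the theorems of Ramsey and Folkman, in place of the thick sets used in \cite{bs}.

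\section{IP sets and uniform recurrence}

For a tuple $z=(z_1,\ldots,z_r)$ in an abelian group $G$ and a nonempty set $\gamma\subseteq[r]$ we write $\sigma_\gamma(z)=\sum_{a\in\gamma}z_a$. The letter $\gamma$ always denotes a nonempty set.

\begin{definition}
A set $E\subseteq G$ is \textbf{IP}$_r^*$ if for every $z\in G^r$ there is $\gamma\subseteq[r]$ with $\sigma_\gamma(z)\in E$.
\end{definition}

An IP$_r^*$ set is also IP$_{r'}^*$ for all $r'\geq r$. We will use three classical results.

\begin{itemize}
\item \emph{The density Hales--Jewett theorem} \cite{fk}. For all $s\in\N$ and $\alpha>0$ there is $r$ such that every subset of $\{0,\ldots,s\}^r$ of density at least $\alpha$ contains a combinatorial line.
\item \emph{Folkman's theorem} \cite{grs}. For all $n,k$ there is $L$ such that every $n$-coloring of $[L]$ admits positive integers $a_1,\ldots,a_k$ whose nonempty subset sums lie in $[L]$ and have one color. Likewise, there is $r$ such that every $n$-coloring of the nonempty subsets of $[r]$ admits $k$ disjoint nonempty sets whose nonempty unions have one color.
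\item \emph{Ramsey's theorem} \cite{grs}. For all $n,L$ there is $N$ such that every $n$-coloring of the subsets of $[N]$ admits $P\subseteq[N]$ of size $L$ such that the color of a subset of $P$ depends only on its size.
\end{itemize}

The next lemma is a form of a theorem of Bergelson and Glasscock \cite[Theorem 7.5]{bg}. We need it for homomorphisms between different groups, so we include the short proof.

\begin{lemma}\label{rec}
For all $s\in\N$ and $\alpha>0$ there are $\rho=\rho(s,\alpha)\in\N$ and $\beta=\beta(s,\alpha)>0$ with the following property. Let $G$ and $V$ be abelian groups, let $d$ be a translation invariant mean on $V$, and let $\Psi$ be a set of at most $s$ homomorphisms $G\to V$. If $A\subseteq V$ and $d(A)\geq\alpha$, then
$$\Big\{y\in G:\ d\Big(A\cap\bigcap_{\psi\in\Psi}(A-\psi(y))\Big)\geq\beta\Big\}\quad\text{is IP}_\rho^*.$$
\end{lemma}

\begin{proof}
Take $\rho$ from the density Hales--Jewett theorem for $s$ and $\alpha/2$, and put $\beta=\frac{\alpha}{2}(s+2)^{-\rho}$. Let $\psi_0=0$ and list $\Psi$ as $\psi_1,\ldots,\psi_s$, adding zero maps if necessary. Fix $z\in G^\rho$. For a word $w\in\{0,\ldots,s\}^\rho$ put $\tau(w)=\sum_{a}\psi_{w_a}(z_a)$, and for $v\in V$ put $W_v=\{w:v+\tau(w)\in A\}$.

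By invariance, the density of $W_v$ has average $d(A)\geq\alpha$. So it is at least $\alpha/2$ on a set of $v$ of mean at least $\alpha/2$, and for these $v$ the set $W_v$ contains a line. There are at most $(s+2)^\rho$ lines, so one line lies in $W_v$ for all $v$ in a set $B$ with $d(B)\geq\beta$. Let $\gamma$ be the set of its variable coordinates and let $w$ be its point with the letter $0$ on $\gamma$. Then $B+\tau(w)+\psi_i(\sigma_\gamma(z))\subseteq A$ for $0\leq i\leq s$. Hence $\sigma_\gamma(z)$ belongs to the set in the statement.
\end{proof}

\begin{lemma}\label{intersect}
For all $\rho,N\in\N$ there is $r$ such that, in any abelian group, the intersection of at most $N$ sets which are IP$_\rho^*$ is IP$_r^*$.
\end{lemma}

\begin{proof}
Take $r$ from the second form of Folkman's theorem, for $N$ colors and $\rho$ sets. Let $E_1,\ldots,E_N$ be IP$_\rho^*$ and suppose that no $\sigma_\gamma(z)$ lies in all of them. Color $\gamma$ by an index $m$ with $\sigma_\gamma(z)\notin E_m$. We get disjoint sets $\gamma_1,\ldots,\gamma_\rho$ whose unions all have the same color $m$. The tuple $(\sigma_{\gamma_1}(z),\ldots,\sigma_{\gamma_\rho}(z))$ then shows that $E_m$ is not IP$_\rho^*$, a contradiction.
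\end{proof}

It is important below that intersecting return sets through Lemma \ref{intersect} increases $r$ but leaves the densities $\beta$ unchanged.

\section{Large sets of tuples}

From now on $R$ is a commutative ring with identity and $R^\times$ is its group of units. We fix a mean $d$ on $R$ which is \textbf{affine}, that is, invariant under $x\mapsto ux+b$ for $u\in R^\times$ and $b\in R$. The reader may think of a finite field with the normalized counting measure. For $T\subseteq R^N$ and $x\in R$ we write $T_x=\{y\in R^{N-1}:(x,y)\in T\}$.

\begin{definition}
Let $c>0$. A subset of $R^0$ is \textbf{$c$-large} if it is nonempty. For $N\geq1$, a set $T\subseteq R^N$ is \textbf{$c$-large} if
$$d(\{x\in R:\ T_x\text{ is $c$-large}\})\geq c.$$
\end{definition}

Thus Theorem \ref{main.mean} says that the tuples with $\mathrm{SP}(x_1,\ldots,x_k)$ monochromatic form a $c$-large set. Iterated means are used in a similar way by Bowen \cite{bowen}.

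\begin{lemma}\label{large}
Let $T\subseteq R^N$ be $c$-large.
\begin{itemize}
\item[(i)] If $R$ is finite, then $|T|\geq c^N|R|^N$.
\item[(ii)] If $T$ is a union of $p$ sets, then one of them is $(c/p)$-large.
\item[(iii)] The projection of $T$ to any set of coordinates is $c$-large.
\item[(iv)] The image of $T$ under $y\mapsto(u_1y_1,\ldots,u_Ny_N)$ is $c$-large for all $u_1,\ldots,u_N\in R^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
All parts follow by induction on $N$. For (i) and (iv) this is immediate. For (ii), whenever $T_x$ is $c$-large, one of the $p$ sets has a $(c/p)$-large fiber over $x$, and the same set occurs for a set of $x$ of mean at least $c/p$. For (iii), if the first coordinate is kept, apply the inductive hypothesis to every $c$-large fiber. If it is deleted, apply it to any one of them.
\end{proof}

On $R^r$ we use the iterated mean
$$d_r(A)=\int\cdots\int 1_A(z_1,\ldots,z_r)\,\mathrm{d}d(z_r)\cdots\mathrm{d}d(z_1),$$
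which is translation invariant. For all $Y\subseteq R$ and $\gamma\subseteq[r]$ we have
\begin{equation}\label{marginal}
d_r(\{z:\sigma_\gamma(z)\in Y\})=d(Y).
\end{equation}
Indeed, the integrand does not depend on the variables after $z_{\max\gamma}$, and integrating in $z_{\max\gamma}$ gives the constant $d(Y)$.

A dense subset of $R$ can be disjoint from an IP$_r^*$ set. The next lemma shows that the sums generated by a dense subset of $R^r$ cannot, and that they meet it many times.

\begin{lemma}\label{many}
Let $A\subseteq R^r$ and let $E\subseteq R$ be IP$_r^*$. Then the set
$$Y=E\cap\{\sigma_\gamma(z):z\in A,\ \gamma\subseteq[r]\}$$
satisfies $d(Y)\geq2^{-r}d_r(A)$.
\end{lemma}

\begin{proof}
Every $z\in A$ has $\sigma_\gamma(z)\in Y$ for some $\gamma$. So $d_r(A)\leq2^rd(Y)$ by (\ref{marginal}).
\end{proof}

\section{Counting the patterns $\mathrm{SP}(x_1,\ldots,x_k)$}

For a sequence $y_1,y_2,\ldots$ in $R$ and a finite set $J$ of indices we write $y_J=\prod_{j\in J}y_j$, with the conventions $y_\emptyset=1$ and $\max\emptyset=0$. Our first goal is to find many sequences for which certain additive shifts do not change the colors of the products $y_J$.

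\subsection{A special case}
This subsection is only meant as motivation. Given a coloring $\chi$ of a field, suppose that we look for $y_1,y_2,y_3$ with
$$\chi(y_3+y_1)=\chi(y_3+y_2)=\chi(y_3),\qquad \chi(y_3y_1+y_2)=\chi(y_3y_1).$$
The method of \cite{bs} goes as follows. Start with a dense monochromatic set $A$. Choose a return time $y_1$, pass to $A\cap(A-y_1)$, and shrink this set to a dense set $A'$ on which $\chi(xy_1)$ is constant. Next apply Lemma \ref{rec} to $A'$ and the maps $y\mapsto y$ and $y\mapsto y/y_1$ to choose $y_2$. Finally take any $y_3$ in $A'\cap(A'-y_2)\cap(A'-y_2/y_1)$.

Suppose that we also want $\chi(y_2+y_1)=\chi(y_2)$. Then $y_2$ has to come from a dense set of its own, and that set may contain no return time of $A'$. We therefore keep a dense set of tuples $z\in R^r$ such that $\chi(\sigma_\gamma(z)+y_1)=\chi(\sigma_\gamma(z))$ for all $\gamma$. Such a set is obtained from Lemma \ref{rec} in the group $R^r$, by shifting one coordinate at a time. Lemma \ref{many} then supplies many $y_2$ with both properties.

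\subsection{The general case}

\begin{prop}\label{absorb}
For all $n,N,s\in\N$ there are $c,\varepsilon>0$ with the following property. Suppose that $d(R\setminus R^\times)\leq\varepsilon$ and let $\chi$ be an $n$-coloring of $R$. For each $t\leq N$ and all $y_1,\ldots,y_{t-1}\in R^\times$ let $\Phi_t=\Phi_t(y_1,\ldots,y_{t-1})$ be a set of at most $s$ additive maps $R\to R$. Then there is a $c$-large set of tuples $(y_1,\ldots,y_N)\in(R^\times)^N$ such that
\begin{equation}\label{absorb.eq}
\chi\Big(y_my_J+\sum_{\max J<t<m}\varphi_t(y_t)\Big)=\chi(y_my_J)
\end{equation}
for all $m\leq N$, all $J\subseteq[m-1]$ and all $\varphi_t\in\Phi_t(y_1,\ldots,y_{t-1})\cup\{0\}$.
\end{prop}

\begin{proof}
We first define integers $r_N,r_{N-1},\ldots,r_1$, in this order, starting with $r_N=1$. Once $r_m$ is known, put
$$s_m=2^Nr_ms,\qquad K_m=n^{2^{N+r_m}},\qquad\alpha_{m,1}=\frac1{2K_m},$$
and for $1\leq t<m$ put
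$$\alpha_{m,t+1}=\frac{\beta(s_m,\alpha_{m,t})}{K_m},\qquad\rho_{m,t}=\rho(s_m,\alpha_{m,t}).$$
These numbers depend only on $r_m,n,N$ and $s$. Once $r_m$ is known for all $m>t$, let $r_t$ be given by Lemma \ref{intersect} for $N$ and $\rho=\max_{m>t}\rho_{m,t}$. Finally put
$$\varepsilon=\min_m2^{-r_m-1},\qquad c=\min_m2^{-r_m}\alpha_{m,m}.$$

Say that $A\subseteq R^{r_m}$ is \textbf{uniform} for $(y_1,\ldots,y_t)$ if, for each $\gamma\subseteq[r_m]$ and each $J\subseteq[t]$, the color $\chi(\sigma_\gamma(z)y_J)$ is the same for all $z\in A$. For $t\leq N$, every subset of $R^{r_m}$ splits into at most $K_m$ uniform sets. Write $e_1,\ldots,e_{r_m}$ for the standard basis of $R^{r_m}$.

We will construct units $y_1,\ldots,y_N$ and, for each $m\leq N$, sets
$$R^{r_m}\supseteq A_{m,1}\supseteq A_{m,2}\supseteq\ldots\supseteq A_{m,m},$$
where $A_{m,t}$ depends only on $y_1,\ldots,y_{t-1}$, such that:
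\begin{enumerate}
\item\label{c.unif} $A_{m,t}$ is uniform for $(y_1,\ldots,y_{t-1})$ and $d_{r_m}(A_{m,t})\geq\alpha_{m,t}$;
\item\label{c.shift} if $t<m$, then $A_{m,t+1}+y_J^{-1}\varphi(y_t)e_a\subseteq A_{m,t}$ for all $J\subseteq[t-1]$, $\varphi\in\Phi_t\cup\{0\}$ and $a\leq r_m$;
\item\label{c.y} $y_m=\sigma_\gamma(z)$ for some $z\in A_{m,m}$ and $\gamma\subseteq[r_m]$.
\end{enumerate}

By (\ref{marginal}), the set of $z\in R^{r_m}$ for which every $\sigma_\gamma(z)$ is a unit has mean at least $1-2^{r_m}\varepsilon\geq\frac12$. Let $A_{m,1}$ be a subset of it which is uniform for the empty sequence and has mean at least $\alpha_{m,1}$.

Now suppose that $y_1,\ldots,y_{t-1}$ and the sets $A_{m,t}$ for $m\geq t$ have been found. For $m>t$ let $\Psi_m$ consist of the homomorphisms
$$R\to R^{r_m},\qquad y\mapsto y_J^{-1}\varphi(y)e_a\qquad(J\subseteq[t-1],\ \varphi\in\Phi_t,\ a\leq r_m).$$
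There are at most $s_m$ of them. Put
$$B_m(y)=A_{m,t}\cap\bigcap_{\psi\in\Psi_m}(A_{m,t}-\psi(y)).$$
By Lemma \ref{rec}, the set of $y$ with $d_{r_m}(B_m(y))\geq\beta(s_m,\alpha_{m,t})$ is IP$^*_{\rho_{m,t}}$. Let $E$ be the intersection of these sets over all $m>t$, with $E=R$ when $t=N$. By the choice of $r_t$, the set $E$ is IP$^*_{r_t}$. Put
$$Y_t=E\cap\{\sigma_\gamma(z):z\in A_{t,t},\ \gamma\subseteq[r_t]\}.$$
The elements of $Y_t$ are units since $A_{t,t}\subseteq A_{t,1}$, and $d(Y_t)\geq c$ by Lemma \ref{many}. Take \emph{any} $y_t\in Y_t$. For each $m>t$ choose $A_{m,t+1}\subseteq B_m(y_t)$ which is uniform for $(y_1,\ldots,y_t)$ and has mean at least $\beta(s_m,\alpha_{m,t})/K_m=\alpha_{m,t+1}$. This preserves (\ref{c.unif})--(\ref{c.y}) and completes the step.

At each step $y_t$ was an arbitrary element of a set of mean at least $c$. So the tuples that can be obtained in this way form a $c$-large set, and it remains to check that they satisfy (\ref{absorb.eq}).

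Fix $m$, $J$ and the maps $\varphi_t$, and let $j=\max J$. By (\ref{c.y}) we can write $y_m=\sigma_\gamma(z)$ with $z\in A_{m,m}$. Choose $a\in\gamma$ and put
$$z'=z+\sum_{j<t<m}y_J^{-1}\varphi_t(y_t)e_a.$$
We have $J\subseteq[t-1]$ for every $t>j$. Adding the terms of the sum in the order $t=m-1,m-2,\ldots,j+1$ and using (\ref{c.shift}) each time, we get $z'\in A_{m,j+1}$. The point $z$ also lies in $A_{m,j+1}$, and this set is uniform for $(y_1,\ldots,y_j)$. Therefore $\chi(\sigma_\gamma(z')y_J)=\chi(\sigma_\gamma(z)y_J)$, which is (\ref{absorb.eq}).
\end{proof}

The second step is the device of Alweiss \cite{alweiss}, to which we add a statement about largeness. An \textbf{arrangement} in $[N]$ consists of indices $t_1<\ldots<t_k$ in $[N]$ and pairwise disjoint, possibly empty, sets $S_1,\ldots,S_k\subseteq[t_1-1]$. There are at most $(2k+1)^N$ arrangements. An arrangement sends a tuple $(y_1,\ldots,y_N)$ to the tuple $(x_1,\ldots,x_k)$ given by
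\begin{equation}\label{arr}
x_i=y_{t_i}y_{S_i}.
\end{equation}

\begin{lemma}\label{products}
For all $n,k\in\N$ there is $N$ with the following property. Let $\chi$ be an $n$-coloring of $R$ and let $T\subseteq(R^\times)^N$ be $c$-large. Then there are an arrangement and a $c(2k+1)^{-N}$-large set $X\subseteq(R^\times)^k$ such that each $x\in X$ is the image of an element of $T$ under this arrangement, and the products $x_I$, for $\emptyset\neq I\subseteq[k]$, have the same color.
\end{lemma}

\begin{proof}
Take $L$ from Folkman's theorem for $n$ and $k$, and $N$ from Ramsey's theorem for $n$ and $L$. Fix $y\in T$ and color each $J\subseteq[N]$ by $\chi(y_J)$. There is $P\subseteq[N]$ of size $L$ such that $\chi(y_J)=f(|J|)$ for all $J\subseteq P$ and some function $f$. There are positive integers $a_1,\ldots,a_k$ with $a_1+\ldots+a_k\leq L$ such that $f$ is constant on their nonempty subset sums. Let $t_1<\ldots<t_k$ be the $k$ largest elements of $P$. Among the other $L-k$ elements choose disjoint sets $S_i$ with $|S_i|=a_i-1$. With $x$ as in (\ref{arr}), we have $x_I=y_J$ for a set $J\subseteq P$ of size $\sum_{i\in I}a_i$. So all the $x_I$ have the same color.

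Thus every $y\in T$ has an arrangement that works for it. By Lemma \ref{large}(ii), a single arrangement works for all $y$ in a $c'$-large set $T'\subseteq T$, where $c'=c(2k+1)^{-N}$. Fix values $y_1,\ldots,y_{t_1-1}$ over which the fiber of $T'$ is $c'$-large. This fixes the units $y_{S_1},\ldots,y_{S_k}$. Project the fiber to the coordinates $t_1,\ldots,t_k$ and multiply the $i$-th of them by $y_{S_i}$. The resulting set $X$ is $c'$-large by Lemma \ref{large}(iii) and (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.mean}]
Take $N$ from Lemma \ref{products}, and take $c$ and $\varepsilon$ from Proposition \ref{absorb} with $s=2^N$. If $K$ is finite and $|K|<1/\varepsilon$, then $\{(0,\ldots,0)\}$ is $\varepsilon$-large and $\mathrm{SP}(0,\ldots,0)=\{0\}$ is monochromatic. Otherwise $d(\{0\})\leq\varepsilon$, since all singletons have the same mean.

Let $\Phi_t$ consist of the maps $y\mapsto y_Sy$ for $S\subseteq[t-1]$. Let $T$ be the $c$-large set given by Proposition \ref{absorb}, and let $X$ and the arrangement be given by Lemma \ref{products} for $T$. Take $x\in X$, coming from $y\in T$. All the products $x_I$ have the same color. Given a nonempty $I\subseteq[k]$, put $i=\max I$. Then
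$$\sum_{j\in I}x_j=y_{t_i}y_{S_i}+\sum_{j\in I\setminus\{i\}}y_{S_j}y_{t_j},$$
and $\max S_i<t_j<t_i$ for every $j\in I\setminus\{i\}$. By (\ref{absorb.eq}) with $m=t_i$ and $J=S_i$, this sum has the color of $x_i$. Hence $\mathrm{SP}(x_1,\ldots,x_k)$ is monochromatic for all $x\in X$, and the theorem holds with the constant $\min\{\varepsilon,c(2k+1)^{-N}\}$.
\end{proof}

\subsection{Finite fields}

\begin{proof}[Proof of Theorem \ref{main.finite}]
Apply Theorem \ref{main.mean} to the normalized counting measure and use Lemma \ref{large}(i).
\end{proof}

\section{Generalizations and their limits}

\subsection{Longer patterns and other rings}
The freedom to choose the sets $\Phi_t$ gives more. As in \cite[Section 5]{bs}, the coefficients in the sums may be arbitrary functions of the earlier variables.

\begin{theorem}\label{general}
For all $n,k,s\in\N$ there are $c,\varepsilon>0$ with the following property. Let $R$ be a commutative ring with an affine mean $d$ such that $d(R\setminus R^\times)\leq\varepsilon$. For each $j<k$ let $H_j$ be a set of at most $s$ functions $R^j\to R$ which are additive in the last variable. Then for every $n$-coloring of $R$ there is a $c$-large set of tuples $x\in(R^\times)^k$ for which all the elements
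\begin{equation}\label{general.eq}
x_ix_I+\sum_{\max I<j<i}h_j(x_1,\ldots,x_j),
\end{equation}
with $i\leq k$, $I\subseteq[i-1]$ and $h_j\in H_j\cup\{0\}$, have the same color.
\end{theorem}

\begin{proof}
Take $N$ from Lemma \ref{products}. Consider an arrangement in $[N]$ and an index $j<k$ with $t_j=t$. The elements $x_1,\ldots,x_{j-1}$ defined by (\ref{arr}) and the element $y_{S_j}$ depend only on $y_1,\ldots,y_{t-1}$. Let $\Phi_t(y_1,\ldots,y_{t-1})$ consist of the additive maps
$$y\mapsto h(x_1,\ldots,x_{j-1},y_{S_j}y)$$
for all such arrangements and indices and all $h\in H_j$. There are at most $s(2k+1)^N$ of these maps.

Apply Proposition \ref{absorb} and then Lemma \ref{products}, and let $x\in X$. We have $x_ix_I=y_{t_i}y_J$ with $J=S_i\cup\bigcup_{l\in I}(S_l\cup\{t_l\})$. If $\max I<j<i$, then $\max J<t_j<t_i$, and $h_j(x_1,\ldots,x_j)=\varphi(y_{t_j})$ for some $\varphi\in\Phi_{t_j}\cup\{0\}$. By (\ref{absorb.eq}), the element (\ref{general.eq}) has the color of $x_ix_I$, and these products all have the same color.
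\end{proof}

\begin{example}
In a finite field of characteristic $p$, each of the patterns
$$\mathrm{SP}(x,y,z)\cup\{z+xy,\ xz+y\},\qquad\{x,y,xy,x+y,x+y^p\}$$
is monochromatic for a positive proportion of the tuples. The same holds for $\{x,y,xy,x+\lambda y:\lambda\in\Lambda\}$, and the proportion depends only on $|\Lambda|$ and the number of colors.
\end{example}

\begin{example}
The conclusion of Theorem \ref{main.finite} holds in $\Z/m\Z$ whenever $\sum_{p\mid m}1/p\leq\varepsilon(n,k)$, the sum being over primes. Some condition on the ring is needed. Color an element of the product ring $(\F_2)^m$ red if at least $3m/8$ of its coordinates are $1$, and blue otherwise. As $m\to\infty$, almost all pairs have $x$ red and $xy$ blue.
\end{example}

\subsection{Failure of triple recurrence}

\begin{proof}[Proof of Theorem \ref{no.density}]
(i) Let $\widehat K$ be the compact group of homomorphisms $(K,+)\to\mathbb{R}/\Z$. For $u\in K$ and $\xi\in\widehat K$ define $u\xi\in\widehat K$ by $(u\xi)(a)=\xi(ua)$. Let $\mu$ be the Haar measure on $\widehat K\times\widehat K$. For $g(x)=ux+v$ with $u\neq0$ put
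$$T_g(\xi,\zeta)=(u^2\xi+uv\zeta,\ u\zeta).$$
A direct computation gives $T_gT_{g'}=T_{g\circ g'}$. Each $T_g$ is a continuous automorphism, so it preserves $\mu$. Writing $\|\cdot\|$ for the distance to the nearest integer, put
$$B=\{(\xi,\zeta):\ \|\xi(1)\|<\tfrac18,\ \|\zeta(1)\|\geq\tfrac14\}.$$
The values $\xi(1)$ and $\zeta(1)$ are independent. They are uniformly distributed on $\mathbb{R}/\Z$ in characteristic $0$, and on its subgroup of order $p$ in characteristic $p$. Hence $\mu(B)>0$.

If $(\xi,\zeta)$ and $A_u(\xi,\zeta)=(\xi+u\zeta,\zeta)$ both lie in $B$, then $\|\zeta(u)\|<\frac14$. If $M_u(\xi,\zeta)=(u^2\xi,u\zeta)$ lies in $B$, then $\|\zeta(u)\|\geq\frac14$. So the three points never lie in $B$ together.

(ii) Use the system above with $K=\Q$. Let $(G_N)$ be a left F\o lner sequence in the affine group of $\Q$. Let $D_N$ be the set of nonzero differences between constant terms of maps in $G_N$. Choose integers $w_N$, with $w_1\geq100$ and $w_{N+1}\geq w_N^3$, so large that:
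\begin{itemize}
\item the map $g\mapsto g(w_N)$ is injective on $G_N\cup\{yg:y\in D_N,\ g\in G_N\}$;
\item the numbers $|g(w_N)|$ for $g\in G_N$, and $|g(w_N)-g'(w_N)|$ for $g,g'\in G_N$ with different slopes, lie in $[w_N^{0.9},w_N^{1.1}]$;
\item $w_N^{-0.1}\leq|y|\leq w_N^{0.1}$ for all $y\in D_N$.
\end{itemize}
Put $F_N=\{g(w_N):g\in G_N\}$. The limit $d$ of the normalized counting measures on the sets $F_N$ along a nonprincipal ultrafilter is an affine mean. In particular, the proportion of negative numbers in $F_N$ tends to $\frac12$ along the ultrafilter. By averaging over $\omega$, we can choose $\omega_N\in\widehat\Q\times\widehat\Q$ so that
$$E_N=\{g(w_N):\ g\in G_N,\ g(w_N)<0,\ T_g\omega_N\in B\}$$
contains at least a proportion $\mu(B)$ of the negative elements of $F_N$. Then $E=\bigcup_NE_N$ has $d(E)\geq\mu(B)/2$.

Suppose that $x,x+y,xy\in E$, and write $x=g(w_N)\in E_N$. All three numbers are negative, so $y>0$ and $|x+y|<|x|$. Hence $x+y\in E_M$ for some $M\leq N$. If $M<N$, or if $M=N$ and $x+y=g'(w_N)$ for a map $g'\in G_N$ whose slope differs from that of $g$, then $\frac12w_N^{0.9}\leq y\leq w_N^{1.1}$. This gives $w_N^{1.1}<|xy|<w_{N+1}^{0.9}$, so $xy\notin E$.

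In the remaining case $y\in D_N$ and $g'=g+y$. Then $w_N^{0.8}\leq|xy|\leq w_N^{1.2}$, so $xy\in E_N$. By injectivity, the map in $G_N$ that represents $xy$ is $yg$. Thus the point $\omega=T_g\omega_N$ satisfies $\omega,A_y\omega,M_y\omega\in B$, which contradicts (i).
\end{proof}

\section{Open problems}

Our constant $c$ comes from repeated use of the density Hales--Jewett theorem and is extremely small. In the other direction, $\F_p$ can be split into $n-1$ sum-free sets and one interval of length $2^{-\Omega(n)}p$, so $c$ must decay at least exponentially in $n$.

\begin{question}
Does Theorem \ref{main.finite} hold for $k=2$ with $c=\exp(-n^{O(1)})$?
\end{question}

Theorem \ref{general} needs almost all elements to be units, because the proof divides by the products $y_J$. The ring $(\F_2)^m$ has very few units, and the intermediate case is left open.

\begin{question}
Does Theorem \ref{main.finite} hold for finite commutative rings with $|R^\times|\geq\delta|R|$, with $c$ depending also on $\delta$? In particular, does it hold for the rings $\Z/2^m\Z$, uniformly in $m$?
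\end{question}

Finally, Lemma \ref{products} uses commutativity in an essential way, and we do not know what happens for matrices.

\begin{question}
Given an $n$-coloring of the $m\times m$ matrices over $\F_q$, is $\{x,y,x+y,xy,yx\}$ monochromatic for a proportion of the pairs $(x,y)$ that is bounded below in terms of $n$ alone?
\end{question}

\end{document}
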